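\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Noetherianity of Fock representations]{Topological Noetherianity of Fock representations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of characteristic $p\geq 0$, and let
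$u_{\pm1},\dots,u_{\pm n}$ be the basis of $K^{2n}$. For $t\in\mathbb Z$ the Fock space
$F_t$ is the direct limit of $\bigwedge^{n+t}K^{2n}$ with respect to the maps
$v\mapsto v\wedge u_{-n-1}$. It is a module over $SL(\infty):=\bigcup SL(2n)$. Its full
dual $F_t^*$ is known as the dual infinite wedge. In the same way the half-spin
representations of $Spin(2n)$ give two modules over $Spin(\infty)$.

Let $M$ be a module over a group $G$. We call $M^*$ \emph{topologically Noetherian} if
every ascending chain of $G$-stable radical ideals in $\Sym M$ stabilizes. In that case
every $G$-stable closed subset of $M^*$ is cut out by finitely many $G$-orbits of equations.

Draisma proved this property for polynomial representations of finite degree, \cite{D},
and Eggermont and Snowden extended it to tensor representations of the classical groups,
\cite{ES}. Both theorems hold in any characteristic, but they do not apply to $F_t$.
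Draisma and Eggermont, \cite{DE}, proved Noetherianity of certain closed subsets of $F_0^*$.
They deduced that every \emph{bounded} Pl\"ucker variety is defined in bounded degree, and
asked whether boundedness is needed. For $p=0$ Nekrasov answered this by proving that
$F_0^*$ is topologically Noetherian, \cite{N}; he also mentions unpublished work of Bik,
Draisma and Eggermont. The half-spin representations were treated in \cite{CDEST}, again
for $p=0$. To our knowledge both problems have remained open for $p>0$.

In this paper we solve them in every characteristic, and we show that for $p>0$ their
analogues for Lagrangian Grassmannians and for flag varieties are false. To state the
results take integers $\lambda=(\lambda_1\geq\dots\geq\lambda_k)$. We call $k\geq 1$ the
\emph{level} of $\lambda$. Consider the dominant weights
$$\omega_{n+\lambda_1}+\dots+\omega_{n+\lambda_k}\ \text{ of } SL(2n),\qquad
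\omega_{n-\lambda_1}+\dots+\omega_{n-\lambda_k}\ \text{ of } Sp(2n),$$
where in the symplectic case $\lambda_k\geq 0$. Let $W(\lambda)$ be the direct limit of
the Weyl modules with these highest weights, and let $\nabla(\lambda)$ be the direct limit
of the dual Weyl modules, see Section \ref{weyl}. For $SL(\infty)$ we have
$W(t)=\nabla(t)=F_t$.

\begin{theorem}\label{main}
Let $p\geq 0$. Let $M$ be a subquotient of a finite direct sum of $G$-modules from one of
the following lists:
\begin{enumerate}
\item $G=SL(\infty)$ and the modules $W(\lambda)$ of level $1$ or $2$;
\item $G=Sp(\infty)$ and the modules $W(\lambda)$ of level $1$;
\item $G=Spin(\infty)$ and the two half-spin modules.
\end{enumerate}
Then $M^*$ is topologically Noetherian.
\end{theorem}

\begin{theorem}\label{second}
Let $p>0$ and $G=SL(\infty)$ or $Sp(\infty)$. Then $\nabla(\lambda)^*$ is topologically
Noetherian if and only if $G=SL(\infty)$ and $\lambda$ has level $1$.
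\end{theorem}

To prove Theorem \ref{main} we first reduce to prime ideals, exactly as in the
Ritt--Raudenbush basis theorem, see \cite{Ka} and also \cite{LS}. Given a stable prime
ideal, we look at the leading monomials of the \emph{differentials} of its elements.
Kruskal's tree theorem shows that finitely many of them generate all the others. This use
of well-quasi-orders goes back to Cohen, \cite{Co}, see also \cite{AH}, \cite{SS}. The
Jacobian criterion then shows that finitely many orbits of equations define our variety
away from a smaller stable subset. The idea of removing the locus where a derivative of an
equation vanishes is taken from \cite{D}. However, we never solve an equation for a
coordinate, so inseparability causes no trouble. We do not know whether Theorem \ref{main}
holds for Weyl modules of higher level when $p>0$.

Theorem \ref{second} is proved in the last section by means of the Steinberg modules of the
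Howe dual group.

\section{The exterior algebra $\Lambda_n$ and Howe duality}

\subsection{Three series of groups}\label{three}
In each of the following cases $\Lambda_n$ is the exterior algebra of a direct sum of
vector spaces. We refer to the summands as \emph{sites}.

\smallskip
(A) Let $G_n=SL(2n)$, $E=K^k$ and $H=GL(E)$. There are $n$ positive sites, which are copies
of $E$, and $n$ negative sites, which are copies of $E^*$. For $k=1$ denote the generators
by $\xi_i$ and $\eta_i$. Let $\xi_i$ act on $\bigwedge K^{2n}$ by multiplication by $u_i$
and let $\eta_i$ act by contraction with $u_{-i}^*$. Applying $\Lambda_n$ to
$u_{-1}\wedge\dots\wedge u_{-n}$ we identify $\Lambda_n$ with the $G_n$-module
$\bigwedge K^{2n}$. The matrix $1+sE_{i,-j}$ then acts as multiplication by
$1+s\xi_i\eta_j$. For general $k$ the algebra $\Lambda_n$ is the tensor product of $k$
copies of this one, and $G_n$ acts diagonally.

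\smallskip
(C) Let $G_n=Sp(2n)\subset SL(2n)$ preserve the symplectic form which pairs $u_i$ with
$u_{-i}$. The algebra $\Lambda_n$ is the same as in (A). We merge the $i$-th copies of $E$
and $E^*$ into one site, and set $H=Sp(E\oplus E^*)$.

\smallskip
(D) Let $G_n=Spin(2n)$. There are $n$ one-dimensional sites with generators $\xi_i$, and
$\Lambda_n$ is the spin representation. The multiplications by $1+s\xi_i\xi_j$ are root
subgroups of $G_n$, see \cite{Ch}.

\smallskip
In cases (C) and (D) all sites are considered positive. Let $L_n=GL(n)\times GL(n)$ in case
(A) and $L_n=GL(n)$ otherwise. This group acts on $\Lambda_n$ by algebra automorphisms,
taking linear combinations of sites of the same sign. We will use the following standard
properties.
\begin{enumerate}
\item In cases (A) and (C) the group $H$ acts on every site, and the resulting action on
$\Lambda_n$ commutes with $G_n$ and $L_n$.
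\item We have $\Lambda_{n+m}=\Lambda_n\otimes\Lambda_m$, and $G_n\subset G_{n+m}$ acts on
the first factor. Hence the inclusion $\Lambda_n\to\Lambda_{n+m}$ and the projection
$\Lambda_{n+m}\to\Lambda_n$ commute with $G_n$ and $H$.
\item The derived subgroup of $L_n$ acts through a homomorphism to $G_n$ which does not
depend on $k$.
\item The line $K\cdot 1$ is stable under a parabolic subgroup of $G_n$. The opposite
unipotent radical $N_n$ is abelian and acts by multiplication by even elements of
$\Lambda_n$.
\end{enumerate}
We grade the algebra of distributions $\Dist(N_n)$ so that the $j$-th divided power of a
root vector has degree $2j$. An element of degree $e$ raises the degree in $\Lambda_n$
by $e$.

\subsection{Weyl modules}\label{weyl}
In cases (A) and (C) fix the standard maximal torus and maximal unipotent subgroup $U$ of
$H$. The sequences $\lambda$ from the introduction are the dominant weights of $H$. Denote
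by $W_n(\lambda)$ the space of $U$-invariant vectors of weight $\lambda$ in $\Lambda_n$.
The next statement is part of Howe duality in arbitrary characteristic, \cite{AR}, see also
\cite{Mc}.

\begin{theorem}\label{howe}
Let $n>\max|\lambda_i|$. The $G_n$-module $W_n(\lambda)$ is the Weyl module with highest
weight $\sum\omega_{n+\lambda_i}$ in case {\rm (A)} and $\sum\omega_{n-\lambda_i}$ in case
{\rm (C)}.
\end{theorem}

Set $W(\lambda)=\bigcup_nW_n(\lambda)$. Let $\nabla_n(\lambda)$ be the space
$W_n(\lambda)^*$ on which $G_n$ acts through transposition of matrices. The projections
$W_{n+1}(\lambda)\to W_n(\lambda)$ induce embeddings
$\nabla_n(\lambda)\to\nabla_{n+1}(\lambda)$, and $\nabla(\lambda)$ is their direct limit.

In case (D) we denote by $W_n(0)$ and $W_n(1)$ the even and the odd part of $\Lambda_n$.
These are the half-spin modules, and they are Weyl modules too. In all cases
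$W_n(\lambda)$ is a graded $L_n$-stable subspace of $\Lambda_n$.

\begin{lemma}\label{symbol}
For every $\sigma\in W_n(0)$ of degree $e$ there is $D_\sigma\in\Dist(N_n)$ of degree $e$
which acts on $\Lambda_n$ as multiplication by $\sigma$.
\end{lemma}
\begin{proof}
The vector $1$ has extremal weight in the Weyl module $W_n(0)$ and hence generates it.
By (4) we get $W_n(0)=\Dist(N_n)\cdot 1$, and every $D\in\Dist(N_n)$ acts as multiplication
by $D\cdot 1$.
\end{proof}

\subsection{Stable ideals}
Until the end of Section \ref{proof} we fix a finite direct sum
$M=\bigoplus_sW(\lambda^s)$ of modules from one of the lists in Theorem \ref{main}. In case
(A) the summands may have different levels. Set
$$M_n=\bigoplus_sW_n(\lambda^s),\qquad R=\Sym M,\qquad R_n=\Sym M_n.$$
An ideal $\fa\subset R$ is \emph{stable} if it is preserved by $G=\bigcup G_n$. We write
$\fa_n=\fa\cap R_n$ and denote by $V(\fa_n)\subset M_n^*$ its zero set. If $\fa$ is stable,
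then $\fa_n$ is a submodule of the rational $G_n$-module $R_n$, so it is preserved by
$\Dist(N_n)$. For $m\leq n$ the projection $M_n\to M_m$ induces an embedding
$M_m^*\to M_n^*$, which we call \emph{extension by zero}.

\begin{lemma}\label{levi}
Let $\fa$ be a stable ideal.
\begin{enumerate}
\item $\fa_n$ is preserved by $L_n$.
\item Extension by zero maps $V(\fa_m)$ to $V(\fa_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $g\in L_n$ extends to an element of the derived subgroup of $L_{n+1}$ which rescales
the new sites. This element acts on $R_n$ as $g$, and it acts through $G_{n+1}$. That
gives (1).

The action of $L_n$ on $R_n$ extends polynomially to non-invertible matrices, and by density
they also preserve $\fa_n$. In particular, the projection $R_n\to R_m$ maps $\fa_n$ to
$\fa_m$. That gives (2).
\end{proof}

For $S\subset R$ denote by $\{S\}$ the radical of the ideal generated by $GS$. It is the
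smallest stable radical ideal containing $S$.

\begin{lemma}\label{primes}
$\{S\}$ is the intersection of all stable prime ideals containing $S$.
\end{lemma}
\begin{proof}
It suffices to check that for a prime ideal $\fq$ the stable ideal
$\fq'=\bigcap_{g\in G}g\fq$ is prime. Let $a,b\notin\fq'$. For large $n$ the conditions
$ga\notin\fq$ and $gb\notin\fq$ define two non-empty open subsets of the irreducible variety
$G_n$. They intersect, and therefore $ab\notin\fq'$.
\end{proof}

\section{Leading words and differentials}

\subsection{Words}\label{words}
Order the sites of $\Lambda_n$ by listing first the positive and then the negative ones,
each in the natural order. In the cases of Theorem \ref{main} all sites of a given
$\Lambda_n$ have dimension $1$, or all have dimension $2$.

The exterior algebra of a one-dimensional site has a basis $1<\xi$. If the sites are
two-dimensional, then the derived subgroup of $H$ is $SL(2)$ and every site is its standard
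module. We choose weight vectors $x,y$ of $SL(2)$-weights $1,-1$, so that $U$ fixes $x$ and
adds multiples of $x$ to $y$. The exterior algebra of the site has the basis $1<x<y<xy$.

These basis elements are called \emph{letters}. All letters except $x$ and $y$ are called
\emph{neutral}. A monomial of $\Lambda_n$ is a word with one letter at each site, and we
say that it has \emph{size} $n$. Words of different sizes are considered different.

We expand vectors of $M_n$ in words, and we mark each word by the number $s$ of the summand
it comes from. Words of size $n$ are ordered first by degree, then by $s$, and then by the
letter at the last site where they differ. If $A$ is a $K$-algebra, every non-zero
$v\in A\otimes M_n$ has a \emph{leading word} and a \emph{leading coefficient} in $A$.
Expanding in a basis of $A$ we see that this word is also the leading word of a homogeneous
vector in one of the $W_n(\lambda^s)$. We call such words \emph{admissible}.

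\begin{lemma}\label{ballot}
Every initial segment of an admissible word contains at least as many letters $x$ as
letters $y$.
\end{lemma}
\begin{proof}
We may assume that the sites are two-dimensional. Let $w=w'w''$ be the leading word of a
homogeneous $v\in W_n(\lambda)$. Write $v=\sum v_b\otimes b$, where $b$ runs over the words
on the sites of $w''$. Compare these words at the last site where they differ. Then $w''$ is
the largest $b$ with $v_b\neq0$. The group $U$ adds to each $b$ a combination of smaller
words. Hence $v_{w''}$ is $U$-invariant, and so its $SL(2)$-weight is non-negative. This is
the weight of $w'$.
\end{proof}

Let $w,w'$ be admissible words of sizes $n,n'$ with the same mark. We write $w\preceq w'$
if there exist
\begin{itemize}
\item an increasing sign-preserving map $\pi$ from the sites of $w$ to the sites of $w'$,
such that $w'$ has at $\pi(i)$ the same letter as $w$ has at $i$;
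\item a homogeneous $\sigma\in W_{n'}(0)$, taken at the level of this summand, which involves
only the sites outside the image of $\pi$, and whose leading word agrees with $w'$ on
those sites.
\end{itemize}

\begin{lemma}\label{kruskal}
Every set $\mathcal L$ of admissible words contains finitely many words $w_1,\dots,w_m$ such
that each $w\in\mathcal L$ satisfies $w_j\preceq w$ for some $j$.
\end{lemma}
\begin{proof}
Otherwise there is an infinite sequence of admissible words in which $w_i\preceq w_j$ fails
for all $i<j$. Passing to a subsequence we may assume that they have the same mark. Then the
number of letters $x$ minus the number of letters $y$ is a constant $\ell$.

Read $x$ as an opening and $y$ as a closing bracket. By Lemma \ref{ballot} every $y$ is
matched, and exactly $\ell$ letters $x$ are unmatched. To each word we attach a plane rooted
tree. Apart from the root it has one vertex for every matched pair, one leaf for every
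neutral letter and one leaf for every unmatched $x$. The parent of a vertex is the innermost
matched pair enclosing it, or the root if there is no such pair. The children of a vertex
are ordered from left to right. We label a vertex by its kind, its letters and the signs of
their sites. There are finitely many labels.

By Kruskal's theorem for labelled plane trees, \cite{Kr}, there are $i<j$ and an injective map
from the vertices of the $i$-th tree to those of the $j$-th tree which preserves the labels,
the ancestor relation and the left-to-right order. It induces a map $\pi$ of sites with the
required properties. Both words have $\ell$ unmatched letters $x$, so the sites outside the
image of $\pi$ carry only neutral letters and whole matched pairs.

Let $\sigma$ be the product of these neutral letters and of the elements $x_ay_b-y_ax_b$,
one for each such pair of sites $a<b$. Its leading word has $x$ at every $a$ and $y$ at
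every $b$. It remains to check that $\sigma\in W_{n'}(0)$, where $n'$ is the size of $w_j$.
In case (D) the degrees of $w_i$ and $w_j$ have the same parity, so $\sigma$ is even. In
cases (A) and (C) every factor of $\sigma$ is a weight vector invariant under the derived
subgroup of $H$. Since $w_i$ and $w_j$ have the same $H$-weight, $\sigma$ has weight zero.
Thus $w_i\preceq w_j$, a contradiction.
\end{proof}

\subsection{Differentials}
Let $\fp\subset R$ be a stable prime ideal. Set $A_n=R_n/\fp_n$ and $X_n=V(\fp_n)$. For a
basis $\{z_i\}$ of $M_n$ consider the map
$$\delta:R_n\to A_n\otimes M_n,\qquad
\delta f=\sum_i\frac{\partial f}{\partial z_i}\otimes z_i.$$
It does not depend on the basis, and it commutes with $G_n$ and $L_n$. Let $\mathcal L_n$ be
the set of leading words of all non-zero $\delta f$ with $f\in\fp_n$.

\begin{lemma}\label{count}
$|\mathcal L_n|=\codim X_n$.
\end{lemma}
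\begin{proof}
For $f\in\fp_n$ we have $\delta(af)=a\,\delta f$. So $\delta(\fp_n)$ is a submodule of
$A_n\otimes M_n$, and the quotient is the module of K\"ahler differentials of $A_n$. Since
$K$ is perfect, this quotient has rank $\dim X_n$. Hence $\delta(\fp_n)$ has rank
$\codim X_n$. By Gaussian elimination over the fraction field of $A_n$ this rank is the
number of leading words.
\end{proof}

A map $\pi$ as in the definition of $\preceq$ extends to a permutation of sites which belongs
to $L_{n'}$. We denote such an extension by the same letter.

\begin{lemma}\label{prolong}
Let $f\in R_n$, and let $\delta f$ have leading word $w$ and leading coefficient $h$. Assume
that $w\preceq w'$ by means of $\pi$ and $\sigma$. Then $\delta(D_\sigma\pi f)$ has leading
word $w'$, and its leading coefficient is a non-zero scalar multiple of $\pi h$.
\end{lemma}
\begin{proof}
Since $\pi$ is increasing on the sites of $w$, the vector $v=\delta(\pi f)=\pi\,\delta f$
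has leading word $\pi w$ and leading coefficient $\pm\pi h$. Let $d$ be the degree of $w$,
let $s$ be its mark, and let $e$ be the degree of $\sigma$. The coproduct of $D_\sigma$ has
the form
$$1\otimes D_\sigma+\sum D'\otimes D'',\qquad \deg D''<e.$$
Grade $A_{n'}\otimes M_{n'}$ by the degree of the second factor. Then
$\delta(D_\sigma\pi f)=D_\sigma v$ has no components of degree greater than $d+e$, and its
component of degree $d+e$ is $(1\otimes D_\sigma)v_d$.

The operator $1\otimes D_\sigma$ preserves each summand, so no marks greater than $s$ occur
in this component. On the summand with mark $s$ it is multiplication by $\sigma$. The words
in $v_d$ and in $\sigma$ occupy complementary sets of sites. Therefore the leading term of
the product is the product of the leading terms.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proposition}\label{generic}
Let $\fp\subset R$ be a stable prime ideal. There exist a finite set $S\subset\fp$ and
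$h\in R\setminus\fp$ with the following property: if $\fq$ is a stable prime ideal,
$S\subset\fq$ and $h\notin\fq$, then $\fp\subset\fq$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{kruskal} to $\bigcup_n\mathcal L_n$. We obtain words
$w_j\in\mathcal L_{n_j}$, $1\leq j\leq m$. Choose $f_j\in\fp_{n_j}$ such that $\delta f_j$
has leading word $w_j$, and lift its leading coefficient to $h_j\in R_{n_j}$. Fix
$n_0\geq n_1,\dots,n_m$. Let $S$ be a finite set of generators of $\fp_{n_0}$, and let
$h=h_1\cdots h_m$. Then $h\notin\fp$.

Let $\fq$ be as in the statement and $n\geq n_0$. We have to show that the irreducible
variety $Y_n=V(\fq_n)$ lies in $X_n$. For each $w\in\mathcal L_n$ choose $j$, $\pi$ and
$\sigma$ realizing $w_j\preceq w$, and put
$$f_w=D_\sigma\pi f_j,\qquad h_w=\pi h_j.$$
Since $f_j\in\fp\cap\fq$, Lemma \ref{levi}(1) gives $f_w\in\fp_n\cap\fq_n$. Thus the common
zero set $Z\subset M_n^*$ of all $f_w$ contains both $X_n$ and $Y_n$.

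Next we find a point of $X_n\cap Y_n$ at which no $h_w$ vanishes. Pick $y\in Y_{n_0}$ with
$h(y)\neq0$. As $S\subset\fq$, we have $y\in X_{n_0}$. Extend $y$ by zero. By
Lemma \ref{levi} the whole orbit $L_ny$ lies in $X_n\cap Y_n$. The regular function
$g\mapsto h_w(gy)$ on $L_n$ takes the non-zero value $h_j(y)$ at $g=\pi$. The set
$\mathcal L_n$ is finite and $L_n$ is irreducible. Hence there is $z\in L_ny$ such that
$h_w(z)\neq0$ for all $w\in\mathcal L_n$.

Because $z\in X_n$, the differential of $f_w$ at $z$ is the value of $\delta f_w$ at $z$.
By Lemma \ref{prolong} its leading word is $w$. So these differentials are linearly
independent. By the Jacobian criterion $Z$ is smooth at $z$ of codimension
$|\mathcal L_n|$. In particular, exactly one irreducible component of $Z$ passes through
$z$. This component contains $X_n$ and $Y_n$. By Lemma \ref{count} it has the same dimension
as $X_n$, so it is equal to $X_n$. Therefore $Y_n\subset X_n$.
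\end{proof}

We can now prove Theorem \ref{main}. First let $M$ be a direct sum as above. Call a stable
radical ideal \emph{finitely defined} if it equals $\{S\}$ for a finite set $S$. Note that if
$\{T\}$ is finitely defined, then $\{T\}=\{T'\}$ for some finite $T'\subset T$. Suppose that
the ascending chain condition fails. The union of a strictly ascending chain is not finitely
defined. By Zorn's lemma there is a stable radical ideal $\fp$ which is maximal among those
that are not finitely defined. Clearly $\fp\neq R$.

We claim that $\fp$ is prime. Let $ab\in\fp$ and $a,b\notin\fp$. By maximality there is a
finite set $T\subset\fp$ such that $\{\fp,a\}=\{T,a\}$ and $\{\fp,b\}=\{T,b\}$. A stable
prime ideal containing $T$ and $ab$ contains $a$ or $b$, and hence contains $\fp$. By
Lemma \ref{primes} we get $\fp=\{T,ab\}$, which is impossible.

Now take $S$ and $h$ from Proposition \ref{generic}. By maximality $\{\fp,h\}=\{T,h\}$ for a
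finite set $T\subset\fp$. Let $\fq$ be a stable prime ideal containing $S\cup T$. If
$h\in\fq$, then $\fp\subset\fq$ by the choice of $T$. If $h\notin\fq$, then $\fp\subset\fq$
by the choice of $S$. Thus $\fp=\{S\cup T\}$, a contradiction.

It remains to pass to subquotients. If $M'$ is a quotient of $M$, then $\Sym M'$ is a quotient
of $\Sym M$. If $M'$ is a submodule, then $\Sym M$ is a polynomial ring over $\Sym M'$, and
extension of ideals embeds the stable radical ideals of $\Sym M'$ into those of $\Sym M$. In
both cases the chain condition is inherited. This completes the proof of Theorem \ref{main}.

\begin{corollary}\label{degree}
Let $X_n\subset M_n^*$ be closed $G_n$-stable subsets. Assume that restriction maps
$X_{n+1}$ to $X_n$ and that extension by zero maps $X_n$ to $X_{n+1}$.
\begin{enumerate}
\item There is $N$ such that a point $y\in M_n^*$, extended by zero to $M$, lies in $X_n$ if
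and only if $(gy)|_{M_N}\in X_N$ for all $g\in G$.
\item There is $d$ such that every $X_n$ is the zero set of polynomials of degree at most $d$.
\end{enumerate}
\end{corollary}
\begin{proof}
The union $\fa$ of the vanishing ideals of the $X_n$ is a stable radical ideal. By
Theorem \ref{main} we have $\fa=\{S\}$ for a finite set $S$ of equations of some $X_N$. By our
assumptions $y$ lies in $X_n$ if and only if its extension by zero annihilates $\fa$, that is,
annihilates $GS$. This proves (1). The action of $G$ preserves degrees of polynomials, which
proves (2).
\end{proof}

\begin{example}
Take $M=F_0$. Every Pl\"ucker variety in the sense of \cite{DE} gives a family as in
Corollary \ref{degree}, and each of its members is a linear section of some $X_n$, see
\cite{DE} and \cite{N}. Hence in any characteristic every Pl\"ucker variety, bounded or not,
is defined set-theoretically by pullbacks of the equations of a single member. This answers
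the question of Draisma and Eggermont.
\end{example}

\section{Dual Weyl modules in positive characteristic}
Let $p>0$. Consider case (A) with $k\geq2$ or case (C) with $k\geq1$. Then $H$ has a positive
root. Let $e^{(j)}$ be the divided powers of the corresponding root vector. They act on
$\Lambda_n$ and commute with $G_n$. For $q=p^r$ set
$$Z_n^q=W_n(\lambda)\cap e^{(q-1)}\Lambda_n.$$
This is a $G_n$-submodule of $W_n(\lambda)$. The inclusion maps $Z_n^q$ to $Z_{n+1}^q$, and
the projection maps $Z_{n+1}^q$ to $Z_n^q$. These submodules are modelled on the chain of
ideals of tilting modules generated by the Steinberg modules, see \cite{A}.

\begin{lemma}\label{steinberg}
\begin{enumerate}
\item $Z_n^{pq}\subset Z_n^q$, and for fixed $n$ we have $Z_n^q=0$ if $q$ is large.
\item For fixed $q$ we have $Z_n^q\neq0$ if $n$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $e^{(q-1)}e^{(pq-q)}=\binom{pq-1}{q-1}e^{(pq-1)}$, and the binomial coefficient is
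prime to $p$. Moreover, $e^{(j)}$ acts by zero on the finite-dimensional space $\Lambda_n$ for
large $j$. This proves (1).

To prove (2) choose a weight of $H$ which takes the value $q-1$ on every simple coroot. The
Weyl module of $H$ with this highest weight is the Steinberg module $\St$. It is simple, and it
is projective over the $r$-th Frobenius kernel of the derived subgroup of $H$, see \cite{J},
II.3.18--19 and II.10.2. The highest weight of $\St^*$ has the same form. By
Theorem \ref{howe}, for large $m$ the algebra $\Lambda_m$ contains non-zero $U$-invariant vectors
of both weights. They generate copies of $\St$ and $\St^*$. Hence $\St\otimes\St^*$ is an
$H$-submodule of $\Lambda_m\otimes\Lambda_m=\Lambda_{2m}$.

Let $B$ be the span of $e^{(j)}$ for $0\leq j<q$. This is the algebra of distributions of the
$r$-th Frobenius kernel of our root subgroup. It is local, and its socle is spanned by
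$e^{(q-1)}$. The $B$-module $\St\otimes\St^*$ is projective and hence free. Therefore each of
its invariant vectors lies in the image of $e^{(q-1)}$. In particular, the canonical
$H$-invariant vector $z\neq0$ has the form $e^{(q-1)}y$.

Take any non-zero $v\in W_l(\lambda)$. Then $z\otimes v$ is a non-zero vector of
$W_{2m+l}(\lambda)$. Since $e^{(j)}v=0$ for $j>0$, we have
$z\otimes v=e^{(q-1)}(y\otimes v)$. So $Z_n^q\neq0$ for all $n\geq2m+l$.
\end{proof}

\begin{proposition}\label{chain}
In the cases considered in this section $\nabla(\lambda)$ has an infinite strictly ascending
chain of submodules.
\end{proposition}
\begin{proof}
The annihilators of $Z_n^q$ in $\nabla_n(\lambda)$ form a direct system. Let
$\nabla^q\subset\nabla(\lambda)$ be its limit. By Lemma \ref{steinberg}(1) the submodules
$\nabla^q$ increase with $q$, and their union is $\nabla(\lambda)$.

Each of them is proper. Indeed, by Lemma \ref{steinberg}(2) there is a functional on some
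$W_n(\lambda)$ which does not vanish on $Z_n^q$. For every $m\geq n$ its image in
$\nabla_m(\lambda)$ does not vanish on $Z_m^q\supset Z_n^q$. Hence the chain does not stabilize.
\end{proof}

Distinct submodules of $\nabla(\lambda)$ generate distinct stable prime ideals in
$\Sym\nabla(\lambda)$. So Proposition \ref{chain} proves the ``only if'' part of
Theorem \ref{second}. In the remaining case $\nabla(\lambda)$ is a Fock space, and
Theorem \ref{main}(1) applies.

\begin{remark}
For $Sp(2n)$ and $k=1$ the module $W_n(0)$ is the linear span of the cone over the Lagrangian
Grassmannian. Thus the symplectic counterpart $\varprojlim W_n(0)$ of the dual infinite wedge is
not topologically Noetherian for any $p>0$. The composition factors of these Weyl modules were
found in \cite{PS}. Lemma \ref{steinberg} also shows that for $p>0$ the modules $W(\lambda)$ of
level $2$ for $SL(\infty)$ and of level $1$ for $Sp(\infty)$ have infinite length. Nevertheless,
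Theorem \ref{main} holds for them.
\end{remark}

\end{document}
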